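\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{myclaim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newenvironment{proofclaim}{\noindent{\em Proof.}}{\hfill$\diamond$\medskip\par}

\newcommand{\Oh}{{\cal O}}
\newcommand{\tO}{\tilde{\cal O}}
\newcommand{\EA}{\mathrm{EA}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\stab}{\mathrm{stab}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\reach}{\rightsquigarrow}

\begin{document}

\title{Connectivity, diameter and flooding times of $H$-minor free temporal graphs in truly subquadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
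A temporal graph has $n$ vertices and $M$ connections, each with a departure time and an arrival time. Testing whether all vertices can reach one another takes $\tO(nM)$ time with the standard algorithm. To our knowledge, no polynomial improvement was known even when the underlying static graph, called the {\em footprint}, is planar. We obtain one for every footprint that excludes a fixed clique $K_h$ as a minor.
\begin{itemize}
\item For a given starting time, we compute a compressed form of the whole matrix of earliest arrival times in expected time $\tO(Mn^{1-1/(h-1)})$. This yields temporal connectivity, the earliest-arrival and latest-departure diameters, and exact closeness centralities. For streams of contacts we also give a deterministic online algorithm.
\item We then let the starting time vary. In expected time $\tO(Mn^{1-1/(2h-2)})$ we compute the flooding time of every vertex for {\em every} starting time, and hence the dynamic diameter.
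\item The two other usual temporal diameters, based on fastest journeys and on total travel time, behave differently. They are as hard as Orthogonal Vectors even when the footprint is a star.
\end{itemize}
The algorithms rest on a structural theorem: reachability between {\em timed} vertices has VC-dimension at most $h-1$, for any number of connections and any choice of times. This bound is tight, and it allows us to store reachability sets as few intervals of a spanning path with low stabbing number.
\end{abstract}

\section{Introduction}\label{sec:intro}

We study all-pairs problems in networks whose links are available only at prescribed times, such as railway timetables or logs of messages. A {\em connection} $(x,y,s,t)$ leaves vertex $x$ at time $s$ and arrives at vertex $y$ at time $t$. A {\em journey} follows connections in chronological order, and may wait between them. Forgetting all times and directions leaves a static graph, the {\em footprint}.

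The most basic question is {\em temporal connectivity}: is there a journey from every vertex to every other one? One search per vertex answers it in time $\tO(nM)$. Unlike static reachability, temporal reachability between vertices is not transitive, so a constant number of searches does not suffice. The same $\tO(nM)$ bound is the baseline for the temporal versions of diameter. Calamai, Crescenzi and Marino~\cite{CCM21} considered four of them, based on earliest arrival, latest departure, fastest journeys and shortest travel time. They proved that, assuming the Strong Exponential-Time Hypothesis, none can be computed in time truly subquadratic in $M$.

For static diameter, the corresponding barrier has been broken on planar graphs~\cite{Cab19} and on all proper minor-closed classes~\cite{DHV22}. Many temporal networks run on a fixed infrastructure that is planar or nearly so. It is therefore natural to ask whether an excluded minor {\em in the footprint alone} breaks the barrier for temporal graphs. We answer this question for temporal connectivity and for each of the four diameters.

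\subsection{Related work}

\paragraph{Temporal graphs.}
Journeys and their single-source computation were studied in~\cite{KKK02,BFJ03,WCH14}. Barjon et al.~\cite{BCC14} test temporal connectivity by maintaining explicitly, for each vertex, the set of vertices that can reach it. For lower bounds on this problem, see Aubian et al.~\cite{ABD26}. The {\em dynamic diameter} is the time needed for everybody to reach everybody, in the worst case over the starting time~\cite{Mic16}. Casteigts et al.~\cite{CKNP19} compute it by composing explicit reachability relations. Restrictions on the footprint have mostly been studied for NP-hard problems and for single-pair queries; see the survey~\cite{FMN20}.

\paragraph{Static minor-free graphs.}
The balls of a $K_h$-minor free graph have VC-dimension at most $h-1$~\cite{CEV07,BT15}. Le and Wulff-Nilsen~\cite{LW24} extended this to digraphs; see also~\cite{KZ25}. Ducoffe, Habib and Viennot~\cite{DHV22} turned the bound into a subquadratic diameter algorithm. They store balls as unions of intervals of a spanning path with low stabbing number~\cite{CW89}, and combine this with $r$-divisions. Their running time was improved in~\cite{LW24,DKP24}, and to $\tO(n^{2-1/(2h-2)})$ by Chan et al.~\cite{CCG25}. Real weights were handled by Zheng~\cite{Zhe26}. Recently, Karczmarz and W{\l}odarczyk~\cite{KW26} applied interval representations to reachability under edge insertions and deletions.

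\medskip
These results do not apply to temporal graphs as they stand. The usual reduction to a static problem makes one copy of each vertex per time step, and this destroys minor-freeness. For instance, a square grid can become a three-dimensional grid, which has arbitrarily large clique minors.

\subsection{Our contributions}

Throughout, $h\geq 3$ is a constant. Planar footprints are covered by $h=5$. We write $\EA(u,\tau,v)$ for the earliest time at which one can be at $v$, starting from $u$ at time $\tau$.

\paragraph{First example.}
Let the footprint be a star, and fix the starting time. Sort the vertices by the time at which they first reach the center. The vertices that can reach a given leaf then form a prefix of this ordering, plus the leaf itself. So two intervals describe each reachability set.

The picture changes if we consider all time windows together. In each window the center may send connections to a different, arbitrary set of leaves. Hence the sets of {\em vertices} reachable within a window have unbounded VC-dimension, even on a star.

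\paragraph{Overview of our techniques.}
We restore bounded VC-dimension by attaching the deadline to the target. A {\em timed vertex} is a pair $(v,t)$. Let $\Out(p)$ be the set of timed vertices reachable from the timed vertex $p$, and let $\In(q)$ be the set of those that reach $q$.

\begin{restatable}{theorem}{thmVC}\label{thm:vc}
If the footprint of a temporal graph is $K_h$-minor free, then the family of all sets $\Out(p)$ and the family of all sets $\In(q)$ both have VC-dimension at most $h-1$.
\end{restatable}

The reason is that waiting is allowed. Suppose two journeys visit the same vertex, possibly at different times. The traveller who comes first can wait and then finish the other journey. This one-sided exchange is enough to carry out the clique-minor argument of~\cite{CEV07,BT15} in the footprint. With Theorem~\ref{thm:vc} in hand, we can propagate interval representations along the connections, as~\cite{DHV22,KW26} do along static edges.

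\begin{restatable}{theorem}{thmFixed}\label{thm:fixed}
Given a temporal graph with a $K_h$-minor free footprint and a time $\alpha$, a Las Vegas algorithm computes the following in expected time $\tO(Mn^{1-1/(h-1)})$: an ordering of the vertices and, for every vertex $v$, a partition of this ordering into intervals on which $u\mapsto\EA(u,\alpha,v)$ is constant, together with these constant values.
\end{restatable}

Temporal connectivity, the first two diameters of~\cite{CCM21} and closeness centralities follow (Corollary~\ref{cor:fixed}). On planar footprints the running time is $\tO(Mn^{3/4})$.

The algorithm of Theorem~\ref{thm:fixed} inspects the whole input before choosing its ordering. With a slightly larger exponent, we can avoid both this and randomization. A {\em contact} $(x,y)$ is an instantaneous connection, by which $x$ tells $y$ everything it knows.

\begin{restatable}{theorem}{thmOnline}\label{thm:online}
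Suppose that $M$ contacts among $n$ vertices arrive online in chronological order, and that their footprint is $K_h$-minor free. A deterministic algorithm maintains, for every vertex $v$, the set of vertices that have reached $v$ and the size of this set. It uses total time $\tO(Mn^{1-1/h}+n^{1+1/h})$ and space $\tO(n^{2-1/h})$, and it answers membership queries in time $\Oh(\log n)$.
\end{restatable}

\paragraph{From one starting time to all of them.}
A {\em window query} $(u,\tau,T)$ asks for the number of vertices $v$ with $\EA(u,\tau,v)\leq T$. Different queries may have unrelated windows. Our main algorithmic result is the following.

\begin{restatable}{theorem}{thmWindow}\label{thm:window}
On a temporal graph with a $K_h$-minor free footprint, a Las Vegas algorithm answers any batch of $Q$ window queries in expected time $\tO((M+Q)\,n^{1-1/(2h-2)})$.
\end{restatable}

It follows that the flooding times of all vertices for all starting times, and the dynamic diameter, can be computed in expected time $\tO(Mn^{1-1/(2h-2)})$ (Corollary~\ref{cor:flood}). The exponent is the one obtained in~\cite{CCG25} for static diameter.

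There are two obstacles. By our first example, no single ordering of the vertices suits all windows. One ordering of all timed vertices would suit them, but it would cost about $M^{2-1/(h-1)}$, which is worse than $nM$ for long timetables. We therefore cut time into slabs, each involving $\Oh(n)$ timed vertices, and use a new ordering for each slab. The second obstacle is that a journey may start many slabs before its deadline, and we cannot afford to propagate its reachability set through all of them. Instead, we route journeys through the boundary of an $r$-division. For a boundary vertex, one pass over the timetable handles all starting times at once.

\paragraph{Limits.}
The exchange argument fails if one pays for the duration of a journey, or if one may not wait. In both cases the improvement is lost too.

\begin{restatable}{theorem}{thmHard}\label{thm:hard}
Orthogonal Vectors on two sets of $\nu$ vectors in $\{0,1\}^D$ reduces, in time $\Oh(\nu D)$, to each of the following problems on a temporal graph whose footprint is a star: computing the fastest-time diameter, computing the shortest-travel-time diameter, and testing temporal connectivity when waiting is forbidden.
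\end{restatable}

So, under the Orthogonal Vectors conjecture, exactly two of the four diameters of~\cite{CCM21} can be computed in truly subquadratic time on $K_h$-minor free footprints.

\subsection{Organization of the paper}

Sec.~\ref{sec:prelim} contains the definitions and the known tools that we need. Theorem~\ref{thm:vc} is proved in Sec.~\ref{sec:vc}. We treat a fixed starting time in Sec.~\ref{sec:fixed} (Theorems~\ref{thm:fixed} and~\ref{thm:online}) and arbitrary windows in Sec.~\ref{sec:window} (Theorem~\ref{thm:window}). The reduction of Theorem~\ref{thm:hard} is in Sec.~\ref{sec:hard}, and Sec.~\ref{sec:open} lists some questions that remain.

\section{Preliminaries}\label{sec:prelim}

We put $d:=h-1\geq 2$. The notation $\tO$ hides factors polylogarithmic in the input size, and all hidden constants may depend on $h$. Times are real numbers, and operations on them have unit cost.

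\subsection{Temporal graphs and Diameters}

A {\em temporal graph} consists of a set $V$ of $n\geq2$ vertices and $M$ connections $(x,y,s,t)$, with $x\neq y$ and $s\leq t$. Its {\em footprint} $G$ is the simple undirected graph with an edge $xy$ whenever some connection goes from $x$ to $y$. Except in Theorem~\ref{thm:online}, we assume that $G$ has no isolated vertex, so $n\leq 2M$. The usual models with integer time labels are special cases: take $t=s+1$ for strict journeys, $t=s$ for non-strict ones, and two opposite connections for an undirected edge.

A {\em journey} is a sequence of connections in which each connection leaves the vertex where the previous one arrived, no earlier than that arrival. For timed vertices, we write $(x,s)\reach(y,t)$ if either $x=y$ and $s\leq t$, or some journey from $x$ to $y$ departs at time at least $s$ and arrives at time at most $t$. This relation is transitive. We set
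\[
\Out(p)=\{q \mid p\reach q\},\qquad \In(q)=\{p\mid p\reach q\},\qquad \EA(u,\tau,v)=\min\{T\mid (u,\tau)\reach(v,T)\},
\]
where $\min\emptyset=\infty$. {\em Time reversal} replaces every connection $(x,y,s,t)$ by $(y,x,-t,-s)$. It keeps the footprint and exchanges the roles of $\In$ and $\Out$.

Suppose all connections lie in a time interval $[\alpha,\omega]$. The four distances from $u$ to $v\neq u$ are the minimum values, over all journeys from $u$ to $v$, of the following quantities:
\begin{itemize}
\item the arrival time minus $\alpha$ ({\em earliest arrival});
\item $\omega$ minus the departure time ({\em latest departure});
\item the arrival time minus the departure time ({\em fastest time});
\item the sum of $t-s$ over the connections used ({\em shortest travel time}).
\end{itemize}
The eccentricity of $u$ is the largest finite distance from $u$, and the diameter is the largest eccentricity.

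\begin{center}
\fbox{\begin{minipage}{.95\linewidth}
\begin{problem}[\textsc{Temporal Connectivity}]\
\begin{description}
\item[Input:] A temporal graph.
\item[Output:] Whether there is a journey from $u$ to $v$ for all distinct $u,v\in V$.
\end{description}
\end{problem}
\end{minipage}}
\end{center}

\subsection{The time-expanded digraph}

Let $Z$ be a finite set of timed vertices that contains $(x,s)$ and $(y,t)$ for every connection $(x,y,s,t)$. We call its elements {\em nodes}. The digraph ${\cal D}$ on $Z$ has an arc from $(x,s)$ to $(y,t)$ for every connection. It also has an arc from each node to the next node at the same vertex, if there is one. For nodes $p$ and $q$, we have $p\reach q$ if and only if ${\cal D}$ has a path from $p$ to $q$. We denote by $N$ the number of nodes and arcs of ${\cal D}$.

For a vertex $b$ and a node $p$, let $f_b(p)$ be the earliest node at $b$ reachable from $p$, if one exists. For a node $q$, let $\ell_b(q)$ be the time of the latest node at $b$ that reaches $q$, or $-\infty$ if there is none. Since one can wait at $b$, for all nodes $(b,\theta)$ and $q$ we have
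\begin{equation}\label{eq:threshold}
(b,\theta)\reach q \iff \ell_b(q)\geq\theta .
\end{equation}
The next lemma is folklore.

\begin{lemma}\label{lem:profile}
For a given vertex $b$, all values $f_b(p)$ and $\ell_b(q)$ can be computed in time $\Oh(N)$.
\end{lemma}

\begin{proof}
Take the nodes at $b$ by increasing time. From each one, run a backward search that labels the nodes it finds and never enters a labelled node. After each search the labelled set is closed under taking predecessors. So each node $p$ is labelled by the search from $f_b(p)$, and each arc is scanned at most once. For $\ell_b$, use forward searches by decreasing time.
\end{proof}

\subsection{VC-dimension}

A family ${\cal F}$ of sets {\em shatters} a finite set $Y$ if every subset of $Y$ is a {\em trace} $F\cap Y$ with $F\in{\cal F}$. The {\em VC-dimension} of ${\cal F}$ is the largest size of a shattered set.

\begin{lemma}[\cite{Sau72,She72}]\label{lem:sauer}
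A family of VC-dimension at most $d$ has at most $\sum_{k\leq d}\binom{i}{k}\leq(i+1)^d$ distinct traces on any set of $i$ elements.
\end{lemma}

The {\em atoms} of sets $S_1,\dots,S_i\subseteq X$ are the classes of elements of $X$ that belong to exactly the same sets among $S_1,\dots,S_i$.

\subsection{Stabbing number}

A {\em spanning path} of $X$ is a linear ordering of $X$. A set $S$ {\em separates} two elements if it contains exactly one of them. Let $\stab(S)$ be the number of consecutive pairs of the path that $S$ separates. Then $S$ is a union of at most $\stab(S)+1$ maximal intervals, and their sorted list is the {\em representation} of $S$. The union or difference of sets can be computed in time near-linear in the total size of their representations.

Paths with low stabbing number are due to Chazelle and Welzl~\cite{CW89}. We need a version in which only a few sets are ever listed and the guarantee holds on average. Such versions are known~\cite{DKP24,CCG25}. We include a proof of the form that we use.

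\begin{lemma}\label{lem:path}
Let $|X|\leq 2n$, and let ${\cal S}$ be a nonempty list of subsets of $X$, with repetitions allowed, such that any $i$ of them have at most $(i+1)^d$ atoms. Suppose that a uniformly random member of ${\cal S}$ can be listed in time $t$. Then in time $\tO((t+n)n^{1/d})$ we can compute a random spanning path of $X$ such that
\[
\mathbb{E}\Big[\sum_{S\in{\cal S}}\stab(S)\Big]=\tO\big(|{\cal S}|\,n^{1-1/d}\big).
\]
\end{lemma}

\begin{proof}
Let $\rho=\lceil n^{1/d}\rceil$, and draw $S_1,\dots,S_\rho$ from ${\cal S}$ independently. Sort $X$ lexicographically by membership in $S_1,\dots,S_\rho$. This takes the stated time.

For distinct $x,y\in X$, let $\delta(x,y)$ be the fraction of ${\cal S}$ that separates them. Let $j(x,y)$ be the least $i$ such that $S_i$ separates them, or $\rho+1$ if there is none. Put $\lambda=1+3\ln(2n)$. If $\delta=\delta(x,y)>0$, then
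\[
\Pr[\,j(x,y)>\lambda/\delta\,]\leq(1-\delta)^{\lfloor\lambda/\delta\rfloor}\leq e^{1-\lambda}=(2n)^{-3}.
\]
So, with probability at least $1-1/n$, all pairs satisfy $\delta(x,y)\leq\lambda/j(x,y)$. The opposite event contributes at most $2$ to the expected average of $\stab(S)$. Assume from now on that it does not occur.

Let $a_i$ be the number of consecutive pairs with $j(x,y)=i$, and let $A_i=a_1+\dots+a_i$. For $i\leq\rho$ the atoms of $S_1,\dots,S_i$ are intervals of the path, so $A_i\leq(i+1)^d$. The average of $\stab(S)$ over ${\cal S}$ is the sum of $\delta(x,y)$ over consecutive pairs. By summation by parts, it is at most
\[
\lambda\sum_{i=1}^{\rho+1}\frac{a_i}{i}\;\leq\;\lambda\Big(\frac{A_\rho}{\rho}+\sum_{i<\rho}\frac{A_i}{i(i+1)}+\frac{2n}{\rho}\Big)=\Oh\Big(\lambda\Big(\rho^{d-1}+\frac n\rho\Big)\Big)=\tO(n^{1-1/d}).\qedhere
\]
\end{proof}

\section{The VC-dimension of temporal Reachability}\label{sec:vc}

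We now prove the structural result behind all our algorithms. The branch sets of the clique minor are the cells of a Voronoi partition, as in~\cite{CEV07,BT15,LW24}. Here a vertex is assigned to a target for which it can leave {\em as late as possible}.

\thmVC*

\begin{proof}
By time reversal it is enough to consider the sets $\Out(p)$. Suppose that they shatter $\{q_1,\dots,q_h\}$, where $q_i=(v_i,T_i)$. For each $i$, some set $\Out(p)$ has trace $\{q_i\}$. By transitivity,
\begin{equation}\label{eq:antichain}
q_i\not\reach q_j\quad\text{for all } i\neq j .
\end{equation}
In particular the vertices $v_1,\dots,v_h$ are distinct, since of two timed vertices at the same vertex, one reaches the other by waiting.

Call a vertex $x$ {\em live} if $(x,t)\reach q_i$ for some $t$ and some $i$. Let $L(x)$ be the largest such $t$. The maximum exists, and it is either one of the $T_i$ or the departure time of a connection.

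We have $L(v_i)=T_i$. Indeed, $L(v_i)\geq T_i$ is clear. If $(v_i,t)\reach q_j$ with $t>T_i$, then $j\neq i$ because time cannot decrease. But then $q_i\reach(v_i,t)\reach q_j$, contrary to~\eqref{eq:antichain}.

\begin{myclaim}\label{claim:cells}
The live vertices can be partitioned into sets $C_1,\dots,C_h$ such that, for every $i$, we have $v_i\in C_i$, the graph $G[C_i]$ is connected, and $(x,L(x))\reach q_i$ for all $x\in C_i$.
\end{myclaim}

\begin{proofclaim}
Call $v_1,\dots,v_h$ the {\em roots}, and put $k(v_i)=0$. Let $x$ be a live vertex that is not a root. Among all journeys witnessing $(x,L(x))\reach q_i$ for some $i$, choose one with the fewest connections. Let $k(x)\geq1$ be their number, and let $(x,y,s,t)$ be the first of them. The rest of the journey shows that $y$ is live and that
\[
L(x)\leq s\leq t\leq L(y).
\]
We make $y$ the parent of $x$. Note that $xy$ is an edge of $G$ and that $(x,L(x))\reach(y,L(y))$.

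If $L(y)=L(x)$, then $t=L(y)$. In this case $k(y)<k(x)$, either because $y$ is a root or because the rest of the journey is a candidate for $y$. So the pair $(L,-k)$ increases lexicographically from a vertex to its parent. The parent relation is therefore acyclic, and every live vertex leads to a root.

Let $C_i$ be the set of vertices that lead to $v_i$. It is spanned by a tree of $G$. For $x\in C_i$, transitivity gives $(x,L(x))\reach(v_i,L(v_i))=q_i$.
\end{proofclaim}

\begin{myclaim}\label{claim:adjacent}
For all $i\neq j$, some edge of $G$ joins $C_i$ to $C_j$.
\end{myclaim}

\begin{proofclaim}
Choose $p=(u,\tau)$ such that $\Out(p)$ has trace $\{q_i,q_j\}$. Take journeys witnessing $p\reach q_i$ and $p\reach q_j$; a journey may be empty and consist of $u$ alone. Let $x$ be a vertex on one of them. There is a time $t$ such that $p\reach(x,t)$ and $(x,t)$ reaches $q_i$ or $q_j$. So $x$ is live and $t\leq L(x)$.

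Let $C_m$ be the set that contains $x$. By waiting at $x$, we get
\[
p\reach(x,t)\reach(x,L(x))\reach q_m ,
\]
and so $m\in\{i,j\}$. Thus the two journeys form a walk in $G$ from $v_i$ to $v_j$, through $u$, that stays in $C_i\cup C_j$. One of its edges joins $C_i$ to $C_j$.
\end{proofclaim}

By the two claims, contracting each $C_i$ yields a $K_h$ minor of $G$, a contradiction.
\end{proof}

\begin{remark}
The bound $h-1$ is tight. Take vertices $v_1,\dots,v_{h-1}$ and connections $(v_i,v_{i+1},0,0)$ for $i<h-1$. For every nonempty proper subset $A$ of these vertices, add a vertex $u_A$ and the connections $(u_A,v,1,1)$ for $v\in A$. The footprint has treewidth at most $h-2$, so it is $K_h$-minor free. The timed vertices $(v_i,1)$ are shattered by the sets $\Out(u_A,1)$, $\Out(v_1,0)$ and $\Out(v_1,2)$.
\end{remark}

We will use Theorem~\ref{thm:vc} in the following form.

\begin{lemma}\label{lem:atoms}
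Let the footprint be $K_h$-minor free, and let $X$ be a set of timed vertices. Any $i$ sets of the form $X\cap\In(q)$ have at most $(i+1)^d$ atoms. The same holds for sets of the form $X\cap\Out(p)$.
\end{lemma}

\begin{proof}
With respect to $\In(q_1),\dots,\In(q_i)$, the atom of $p\in X$ is determined by the trace of $\Out(p)$ on $\{q_1,\dots,q_i\}$. Apply Theorem~\ref{thm:vc} and Lemma~\ref{lem:sauer}. The second statement is symmetric.
\end{proof}

\section{Earliest arrival times for a fixed Starting time}\label{sec:fixed}

\thmFixed*

\begin{proof}
Delete the connections that depart before $\alpha$. Let $X=V\times\{\alpha\}$, which we identify with $V$. Build ${\cal D}$ on $X$ and the endpoints of the remaining connections, so that $N=\Oh(M)$. For a node $q$, put
\[
S(q)=X\cap\In(q).
\]
We proceed in three steps.
\begin{enumerate}
\item Let ${\cal S}$ contain $S(q)$ once for every node $q$, and once more for every arc with tail $q$. Thus $|{\cal S}|=\Oh(M)$. Any member can be listed in time $\Oh(M)$ by a backward search. By Lemmata~\ref{lem:path} and~\ref{lem:atoms}, we obtain in time $\tO(Mn^{1/d})$ a spanning path of $X$ for which
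\[
W:=\sum_{S\in{\cal S}}(\stab(S)+1)
\]
has expectation $\tO(Mn^{1-1/d})$.

\item The set $S(q)$ is the same for all nodes $q$ of a strong component $C$ of ${\cal D}$. It is the union of $X\cap C$ and of the sets $S(p)$, over the tails $p$ of the arcs entering $C$. We compute the representations of these sets in topological order. Each arc is used at most once, so this takes time $\tO(W)$.

\item Let $(v,t_0),(v,t_1),\dots,(v,t_k)$ be the nodes at $v$, with $\alpha=t_0<\dots<t_k$. The sets $S(v,t_i)$ increase with $i$. The function $u\mapsto\EA(u,\alpha,v)$ equals $\alpha$ on $S(v,t_0)$, equals $t_i$ on $S(v,t_i)\setminus S(v,t_{i-1})$, and is infinite outside $S(v,t_k)$. We compute and sort the intervals of these sets. Each representation is used at most twice, so this takes time $\tO(W)$ over all $v$.
\end{enumerate}
The output is correct for any spanning path. Since $d\geq2$, we have $n^{1/d}\leq n^{1-1/d}$, and the expected running time is $\tO(Mn^{1-1/d})$.
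\end{proof}

\begin{corollary}\label{cor:fixed}
On $K_h$-minor free footprints, each of the following takes expected time $\tO(Mn^{1-1/(h-1)})$:
\begin{enumerate}
\item solving \textsc{Temporal Connectivity}, and counting for every vertex the vertices that it can reach;
\item computing all earliest-arrival and all latest-departure eccentricities, and hence both diameters;
\item computing $\sum_{v\neq u} g(\EA(u,\alpha,v))$ for every $u$, where $g$ is any function that can be evaluated in constant time;
\item building an oracle that returns $\EA(u,\alpha,v)$, for any $u$ and $v$, in time $\Oh(\log n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:fixed} partitions every column of the matrix $(\EA(u,\alpha,v))_{u,v}$ into constant intervals. We may split off the diagonal entries at the cost of $\Oh(n)$ more intervals. Item 4 is a binary search in one column. Sums and maxima over columns can be read off directly. Those over rows take one range update per interval in a segment tree. This gives items 1 and 3, and the earliest-arrival eccentricities. For latest departure, apply time reversal, which transposes the matrix.
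\end{proof}

For instance, if all travel times are positive, then $g(t)=1/(t-\alpha)$ with $g(\infty)=0$ gives the harmonic closeness of all vertices.

\subsection{A deterministic online algorithm}

We now replace the spanning path by a partition that is refined on demand. Updating the structure when a new set appears is also the basis of a deterministic procedure in~\cite{KW26}. Here we refine only when a set differs from every union of classes in many elements, and a halving argument bounds how often that happens.

\thmOnline*

\begin{proof}
View the $i$-th contact $(x,y)$ as the connection $(x,y,i,i)$. Let $K_v$ be the set of vertices that have reached $v$. Initially $K_v=\{v\}$, and a contact $(x,y)$ replaces $K_y$ by $K_x\cup K_y$. After identifying $V$ with $X=V\times\{0\}$, every set that occurs has the form $X\cap\In(q)$.

Put $\sigma=n^{1-1/h}$. We maintain a partition ${\cal P}$ of $V$, initially $\{V\}$, which only gets finer. For every past version of ${\cal P}$ we keep its classes and an array giving the class of each vertex. A set is stored as
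\begin{itemize}
\item the number of a version of ${\cal P}$, with one bit for each class of that version, and
\item a sorted list of at most $\sigma$ {\em exceptions}, which are the vertices whose membership differs from the bit of their class.
\end{itemize}
A membership query then takes time $\Oh(\log n)$. The initial sets have one exception each. We process a contact $(x,y)$ as follows.
\begin{enumerate}
\item Translate the bits of $K_x$ and $K_y$ to the current partition, using one vertex of each class, and take their disjunction. Every exception of the union is an exception of $K_x$ or of $K_y$, so we find them by testing at most $2\sigma$ vertices.
\item In each class where more than half of the vertices are exceptions, flip the bit and complement the exceptions. Such classes have total size at most $4\sigma$.
\item If at most $\sigma$ exceptions remain, store the result. Otherwise split every class of ${\cal P}$ according to the new set $K_y$, in time $\Oh(n)$, and store $K_y$ with the new version and no exceptions.
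\end{enumerate}
Apart from the splitting, this takes time $\tO(|{\cal P}|+\sigma)$. Within the same time we get $|K_y|$ from the class sizes and the exceptions.

Whenever we split, more than $\sigma$ vertices see the size of their class at least halved, namely the remaining exceptions. This can happen to a vertex at most $\log_2n$ times. So we split at most
\[
\rho=\frac{n\log_2n}{\sigma}=n^{1/h}\log_2n
\]
times, at a total cost of $\tO(n^{1+1/h})$ in time and space. The classes of ${\cal P}$ are the atoms of the sets used for splitting. By Lemma~\ref{lem:atoms}, $|{\cal P}|\leq(\rho+1)^{h-1}=\tO(n^{1-1/h})$. Hence the remaining work per contact, and the space per stored set, are both $\tO(n^{1-1/h})$.
\end{proof}

\section{All starting times in truly Subquadratic time}\label{sec:window}

\thmWindow*

We first give the main application, and then the proof.

\subsection{Application to flooding times}

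The {\em flooding time} of $u$ at time $\tau$ is $F(u,\tau)=\max_{v}\EA(u,\tau,v)-\tau$, which may be infinite. Given an interval $J$ of starting times, the {\em dynamic diameter} is $\sup_{\tau\in J}\max_uF(u,\tau)$.

\begin{corollary}\label{cor:flood}
On $K_h$-minor free footprints, we can compute all the functions $\tau\mapsto F(u,\tau)$ for $u\in V$, and hence the dynamic diameter, in expected time $\tO(Mn^{1-1/(2h-2)})$.
\end{corollary}

\begin{proof}
For every connection $(u,y,s,t)$, let $\Phi(u,s)=\max_{v\neq u}\EA(u,s,v)$. This is the least arrival time $T\geq s$ for which the query $(u,s,T)$ has answer $n$, or $\infty$ if there is none. We find all these values by simultaneous binary searches in the sorted list of arrival times. This takes $\Oh(\log M)$ batches of at most $M$ queries.

Now let $\tau$ be arbitrary. If no connection leaves $u$ at time $\tau$ or later, then $F(u,\tau)=\infty$. Otherwise let $s\geq\tau$ be the first such departure time. We have $\EA(u,\tau,v)=\EA(u,s,v)$ for all $v\neq u$, and so $F(u,\tau)=\Phi(u,s)-\tau$. Thus the functions have $\Oh(M)$ pieces in total, and one scan gives their supremum over $J$.
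\end{proof}

\subsection{Proof of Theorem~\ref{thm:window}}

\subsubsection*{Divisions of the footprint}

We use the $r$-divisions of Frederickson~\cite{Fre87}, built from the separators of Alon, Seymour and Thomas~\cite{AST90}. For fixed $h$, these separators have size $\Oh(\sqrt n)$, can be balanced for arbitrary vertex weights, and are found in time $\Oh(n^{3/2})$. Taking for $B$ the set of all boundary vertices of the division gives the following statement.

\begin{lemma}[\cite{Fre87,AST90}]\label{lem:division}
Given an $n$-vertex $K_h$-minor free graph $G$ and $1\leq r\leq n$, we can compute in time $\tO(n^{3/2})$ a set $B$ of $\Oh(n/\sqrt r)$ vertices such that every component of $G-B$ has $\Oh(r)$ vertices and $\Oh(\sqrt r)$ neighbours in $B$.
\end{lemma}

We apply it to the footprint with $r=\lceil n^{1/d}\rceil$. Describing a reachability set through the boundary vertices of one piece follows the static algorithms of~\cite{DHV22,LW24,CCG25}.

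Queries with $T<\tau$ have answer $0$, and we discard them. Build ${\cal D}$ on the endpoints of the connections, the sources $(u,\tau)$ of the queries, and one node per vertex at a time smaller than all others. Then $n\leq N=\Oh(M+Q)$.

Let $\last(v,T)$ be the latest node at $v$ whose time is at most $T$. The value $\EA(u,\tau,v)$, when finite, is the time of a node at $v$. Hence, for a query with source $p=(u,\tau)$ and deadline $T$,
\begin{equation}\label{eq:last}
\EA(u,\tau,v)\leq T\iff p\reach\last(v,T).
\end{equation}

We associate with this query a set $\Gamma\subseteq B$ of {\em gates} and a {\em local set} $\Lambda\subseteq V$.
\begin{itemize}
\item If $u\in B$, then $\Gamma=\{u\}$ and $\Lambda=\emptyset$.
\item Otherwise let $R$ be the component of $G-B$ that contains $u$, and let ${\cal D}_R$ be the subgraph of ${\cal D}$ induced by the nodes at vertices of $R$. Then $\Gamma$ is the set of neighbours $b\in B$ of $R$ for which $f_b(p)$ exists. The set $\Lambda$ consists of the vertices $v\in R$ such that $p$ reaches $\last(v,T)$ within ${\cal D}_R$.
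\end{itemize}

\begin{lemma}\label{lem:gates}
We have $\EA(u,\tau,v)\leq T$ if and only if $v\in\Lambda$, or $f_b(p)\reach\last(v,T)$ for some $b\in\Gamma$.
\end{lemma}

\begin{proof}
If $u\in B$ then $f_u(p)=p$, and the statement is~\eqref{eq:last}. Assume $u\in R$. By~\eqref{eq:last}, each of the two conditions is sufficient.

Conversely, consider a path of ${\cal D}$ from $p$ to $\last(v,T)$. If it stays in ${\cal D}_R$, then $v\in\Lambda$. Otherwise its first node $z$ outside ${\cal D}_R$ lies at a neighbour $b\in B$ of $R$. Then $f_b(p)$ exists and is no later than $z$. So $f_b(p)\reach z\reach\last(v,T)$.
\end{proof}

\subsubsection*{Time slabs}

Sort all nodes by time, breaking ties arbitrarily. Cut the list into consecutive blocks of $n$ nodes, the last of which may be shorter. There are $\Oh(N/n)$ blocks. The {\em slab} $X_j$ consists of the $j$-th block and, for every vertex $v$, the latest node at $v$ in the earlier blocks, if there is one. So $|X_j|\leq2n$.

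We assign a query with deadline $T$ to slab $j$ if the last node of the list with time at most $T$ lies in the $j$-th block. Let $Q_j$ be the number of queries assigned to slab $j$. For such a query,
\begin{equation}\label{eq:slab}
\last(v,T)\in X_j\quad\text{for every } v\in V .
\end{equation}
Indeed, $\last(v,T)$ is not in a later block. If it is in an earlier block, then it is the latest node at $v$ in the earlier blocks, because all nodes of those blocks have time at most $T$.

For each query assigned to slab $j$, with source $p$, and for each of its gates $b$, we put the set $X_j\cap\Out(f_b(p))$ in a list ${\cal S}_j$. We store only the node $f_b(p)$, not the set. We have $|{\cal S}_j|=\Oh(Q_j\sqrt r)$.

\begin{lemma}\label{lem:slab}
Suppose that the functions $\ell_b$ are tabulated for all $b\in B$. Then we can compute a spanning path of $X_j$, and the representations of all sets of ${\cal S}_j$, in expected time
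\[
\tO\big(n^{1+1/d}+n|B|+Q_j\sqrt r\,n^{1-1/d}\big).
\]
\end{lemma}

\begin{proof}
If ${\cal S}_j$ is empty, any path will do. Otherwise, by~\eqref{eq:threshold}, the member of ${\cal S}_j$ defined by a node $(b,\theta)$ is
\[
\{q\in X_j\mid\ell_b(q)\geq\theta\}.
\]
It can therefore be listed in time $\Oh(n)$, however far in the past $\theta$ lies. By Lemmata~\ref{lem:path} and~\ref{lem:atoms}, we obtain in time $\tO(n^{1+1/d})$ a spanning path $q_1,q_2,\dots$ of $X_j$. The sum of $\stab(S)$ over $S\in{\cal S}_j$ has expectation $\tO(Q_j\sqrt r\,n^{1-1/d})$.

It remains to find the representations in output-sensitive time. The set defined by $(b,\theta)$ separates $q_i$ from $q_{i+1}$ exactly when
\[
\min\{\ell_b(q_i),\ell_b(q_{i+1})\}<\theta\leq\max\{\ell_b(q_i),\ell_b(q_{i+1})\}.
\]
For each $b\in B$, we store these at most $2n$ ranges of values of $\theta$ in an interval tree. This takes time $\tO(n|B|)$ in total. For $S\in{\cal S}_j$, one query to the appropriate tree reports all consecutive pairs separated by $S$, in time $\Oh(\log n+\stab(S))$. Sorting them and testing whether $q_1\in S$ gives the representation of $S$.
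\end{proof}

\subsubsection*{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
We compute $B$, the digraph ${\cal D}$ and the slabs in time $\tO(n^{3/2}+N)$. Then we proceed as follows.
\begin{enumerate}
\item For every $b\in B$, tabulate $f_b$ and $\ell_b$ by Lemma~\ref{lem:profile}. This takes time $\Oh(Nn/\sqrt r)$, and it determines the gates of all queries.

\item For every component $R$ of $G-B$ and every $v\in R$, run the backward searches of Lemma~\ref{lem:profile} for $v$ inside ${\cal D}_R$. The digraphs ${\cal D}_R$ are disjoint, so this takes time $\Oh(Nr)$. The local set of each query is then found in time $\Oh(r)$.

\item Apply Lemma~\ref{lem:slab} to every slab. As there are $\Oh(N/n)$ slabs, the expected total time is
\[
\tO\big(Nn^{1/d}+Nn/\sqrt r+Q\sqrt r\,n^{1-1/d}\big).
\]

\item In each slab, process the queries by increasing deadline $T$. Keep a mark on each node $\last(v,T)$; by~\eqref{eq:slab} these nodes all lie on the spanning path of the slab. The marks move $\Oh(n)$ times per slab. We store them in a balanced tree that counts the marks in any interval of the path in logarithmic time.

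To answer a query, form the union of its sets in ${\cal S}_j$ and of the singletons $\{\last(v,T)\}$ for $v\in\Lambda$. Write this union as disjoint intervals, and count the marks in them. There is exactly one mark per vertex, so by Lemma~\ref{lem:gates} this count is the answer.
\end{enumerate}
Up to logarithmic factors, step 4 costs $N+Qr$ plus the total size of the representations computed in step 3. The answers are correct for all random choices, and the expected running time is
\[
\tO\Big(n^{3/2}+N\big(n/\sqrt r+r+n^{1/d}\big)+Q\sqrt r\,n^{1-1/d}\Big).
\]
Since $r=\Theta(n^{1/d})$, both $n/\sqrt r$ and $\sqrt r\,n^{1-1/d}$ are $\Theta(n^{1-1/(2d)})$. The other terms are no larger, because $d\geq2$ and $N\geq n$. Finally $2d=2h-2$.
\end{proof}

\section{Hardness on Stars}\label{sec:hard}

In Orthogonal Vectors we are given two sets $A,A'\subseteq\{0,1\}^D$ of $\nu$ vectors each. We must decide whether some $a\in A$ and $a'\in A'$ have no coordinate in which both equal $1$. The Orthogonal Vectors conjecture states that this cannot be done in time $\nu^{2-\varepsilon}D^{\Oh(1)}$ for any $\varepsilon>0$.

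\thmHard*

\begin{proof}
The star has a center $c$, a leaf for each vector of $A$, and a leaf for each vector of $A'$. Put $L=D+3$. For $1\leq i\leq D+2$, we say that a leaf $x$ {\em sends in slot $i$} if the connection $(x,c,2i-L,i)$ is present. It {\em receives in slot $i$} if the connection $(c,x,i,2i+L)$ is present. The connections are the following.
\begin{itemize}
\item For $i\leq D$, a leaf $a\in A$ sends in slot $i$ if $a_i=1$, and a leaf $a'\in A'$ receives in slot $i$ if $a'_i=1$.
\item In slot $D+1$, all leaves of $A$ send and receive.
\item In slot $D+2$, all leaves of $A'$ send, and all leaves receive.
\end{itemize}
There are $\Oh(\nu D)$ connections. Every leaf is joined to $c$ in both directions by single connections, each of travel time less than $2L$.

All departures from leaves occur before time $L$, and all arrivals at leaves occur after time $L$. So a journey between distinct leaves $x$ and $y$ has exactly two connections: $x$ sends in a slot $i$, and $y$ receives in a slot $j\geq i$. This journey has duration $2L+2(j-i)$ and total travel time $2L+(j-i)$, and it waits for time $j-i$ at the center. Such a journey always exists, because every leaf sends in some slot and receives in slot $D+2$.

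One can take $i=j$ when $x,y\in A$, using slot $D+1$, and when $x\in A'$, using slot $D+2$. For $x\in A$ and $y\in A'$, one can take $i=j$ exactly when the two vectors are not orthogonal.

Hence, if there is no orthogonal pair, then both diameters equal $2L$, and every ordered pair of distinct vertices is joined by a journey without waiting. If there is an orthogonal pair, then both diameters exceed $2L$, and that pair has no journey without waiting.
\end{proof}

\section{Open problems}\label{sec:open}

Our exponents tend to those of the standard algorithm as $h$ grows. Theorem~\ref{thm:vc} is tight, but that does not imply that the running times are. Can \textsc{Temporal Connectivity} be solved in time $\Oh(Mn^{1-\varepsilon})$ with $\varepsilon>0$ independent of $h$? Can it be solved in almost linear time on planar footprints?

\smallskip
For a single starting time we compute sums of arrival times, whereas for all starting times we obtain only counts and maxima. We do not know how to compute $\sum_v\EA(u,\tau,v)$ exactly, for all departures $(u,\tau)$, in time $\Oh(Mn^{1-\varepsilon})$ when $M$ is much larger than $n$.

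\smallskip
Finally, our algorithms need every connection to be listed. In the interval model~\cite{ABD26}, an edge may be entered at any moment of a time interval, and Lemma~\ref{lem:profile} is no longer available. It would be interesting to know whether an excluded minor also gives truly subquadratic algorithms in that model.

\end{document}
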